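\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\nb}{\textbf{NB}}
\newcommand{\edf}{\textbf{EDF}}
\newcommand{\ssfw}{\textbf{SSF-W}}

\begin{document}

\title{Meeting Every Deadline in Online Broadcast Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online pull-based broadcast scheduling with deadlines. Requests for pages arrive over time, and one transmission of a page serves everyone who is waiting for it. Earlier online algorithms for this setting either discard requests or let them finish late by a constant factor. We determine how much extra speed makes both concessions unnecessary.
\begin{itemize}
\item A deterministic online algorithm with speed $4$ meets \emph{every} deadline whenever an offline schedule with speed $1$ can. Page sizes may be arbitrary, and for unit-sized pages the algorithm does not preempt.
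\item The constant $4$ is optimal for deterministic non-preemptive algorithms with unit-sized pages. If $m$ channels suffice offline, then exactly $4m$ are needed online. With preemption or randomization, speed at least $e$ is still necessary.
\item For maximum delay factor and maximum weighted response time, the best deterministic competitive ratio with speed $s$ is $1+2^{-2^{\Theta(s)}}$ as $s$ grows. The earlier analysis gives $1+O(1/s)$.
\end{itemize}
\end{abstract}

\section{Introduction}

In pull-based broadcast scheduling a server stores a collection of pages, and clients ask for them over time. Request $j$ arrives at time $a_j$, names a page $p_j$, and has a deadline $d_j$. It is satisfied when the server completes a transmission of $p_j$ that began no earlier than $a_j$. This is the sequential model of \cite{EdmondsP03}. A single transmission can satisfy many requests, which is not so in ordinary (unicast) scheduling. An online algorithm learns of a request and its deadline when the request arrives.

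This paper asks whether an online algorithm can meet all deadlines, given that an offline schedule can. In unicast scheduling on one machine the answer is classical: earliest-deadline-first (\edf) does so with no extra speed \cite{Dertouzos74}. In broadcast scheduling \edf{} fails at every speed, because one page can be requested again after each of its transmissions. Online work has therefore relaxed the question in two ways. One can discard requests and maximize throughput \cite{KimC04,ZhengFCCPW06}. Or one can serve all requests and minimize the maximum \emph{delay factor} \cite{ChangEGK11}, which is $\max_j\max\{1,(f_j-a_j)/S_j\}$, where $f_j$ is the finish time and $S_j=d_j-a_j$ is the \emph{slack}.

Chekuri and Moseley \cite{ChekuriM09} showed that with $n$ pages and no extra speed, the competitive ratio for delay factor is $\Omega(n)$. They also gave an $O(1)$-competitive algorithm, \ssfw, in the resource augmentation model \cite{KalyanasundaramP00}. Chekuri, Im and Moseley \cite{ChekuriIM09,ChekuriIM12} proved that speed $1+\eps$ is enough for a constant ratio. These guarantees allow deadlines to be missed however fast the server is. To our knowledge, no constant speed was known to suffice for meeting all deadlines online. Our main result gives such a constant.

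\begin{theorem}\label{thm:upper}
There is a deterministic online algorithm that, with speed $4$, meets all deadlines on every instance on which a speed-$1$ offline schedule does so. Page sizes may be arbitrary if preemption is allowed. For unit-sized pages the algorithm is non-preemptive, and it uses $4m$ channels on instances that are feasible with $m$ channels, for any given $m\ge1$.
\end{theorem}

For unit-sized pages this is the exact answer.

\begin{theorem}\label{thm:lower}
Consider online algorithms for unit-sized pages that meet all deadlines on every feasible instance.
\begin{enumerate}
\item[(i)] A deterministic non-preemptive algorithm needs speed at least $4$. It needs at least $4m$ channels if the offline schedule has $m$.
\item[(ii)] An algorithm that may preempt and randomize needs speed at least $e$.
\end{enumerate}
Both bounds hold even if all requests have the same deadline.
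\end{theorem}

The difficulty in Theorem~\ref{thm:upper} is deciding how long to wait. \ssfw{} holds each request for a prescribed multiple of its slack. If that wait ends before the deadline, a page that is requested repeatedly with the same deadline is sent logarithmically many times, while the offline schedule sends it once. Our algorithm waits for \emph{congestion} instead. Suppose that the pages due within the next $h$ time units have total size $2h$. Then the offline schedule must already have sent half of this volume, so sending all of it wastes at most half of the work. A stack keeps older requests apart from newer ones, so that a past offline transmission is never used to justify two online ones.

\smallskip
\noindent{\bf Maximum Delay Factor and Weighted Response Time:}
If the optimal delay factor is known, Theorem~\ref{thm:upper} attains it exactly with speed $4$. If it is not known, the analysis of \ssfw{} in \cite{ChekuriIM09} gives competitive ratio $1+O(1/s)$ with speed $s$. We show that the optimal ratio approaches $1$ doubly exponentially and never reaches it. The same holds for the maximum weighted response time $\max_j w_j(f_j-a_j)$.

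\begin{theorem}\label{thm:delay}
For maximum delay factor and for maximum weighted response time, a deterministic online algorithm can be $(1+\delta)$-competitive with speed $O(\log\log(1/\delta))$, for any $0<\delta\le1/4$ and arbitrary page sizes. Conversely, every deterministic online algorithm with speed $s\ge1$ has competitive ratio at least $1+2^{-2^{24s+3}}$, even for unit-sized pages.
\end{theorem}

\noindent{\bf Other Related Work:}
Offline, Chang et al.\ \cite{ChangEGK11} showed that deciding whether all deadlines can be met is NP-complete, and that speed $2$ suffices in polynomial time for unit-sized pages. For maximum response time, FIFO is $2$-competitive \cite{BartalM00,ChangEGK11,ChekuriIM09} and there is an offline PTAS \cite{ImS13}. For average response time there are $(1+\eps)$-speed $O(1)$-competitive algorithms \cite{ImM10,BansalKN10}. Phillips et al.\ \cite{PhillipsSTW02} studied the extra speed needed to meet deadlines online on several machines in the unicast setting.

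We borrow three ideas. Deliberately delaying requests in order to merge them comes from \cite{ChekuriM09}. Examining a set twice as large as the offline solution can hold is reminiscent of paging with a larger cache \cite{SleatorT85}. The constants $4$ and $e$ are those of online bidding \cite{ChrobakKNY08}, and our deterministic lower bound ends with the standard recurrence for that problem.

\medskip
\noindent{\bf Organization:}
Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:delay} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:delay}, respectively.

\medskip
\noindent{\bf Notation:}
Instances are finite. Let $\ell_j>0$ be the size of page $p_j$. For a set $X$ of requests, let $\ell(X)=\sum_{j\in X}\ell_j$, let $X_{\le D}$ be the requests of $X$ with deadline at most $D$, and let $X(D)=\ell(X_{\le D})$.

In the unit-sized model, arrival times are integers, and so are deadlines unless we say otherwise. A channel sends one page in each slot $[t,t+1]$. With different page sizes the server may preempt a transmission and resume it later. In Section~\ref{sec:delay-upper} it may also divide its bandwidth, as in \cite{EdmondsP03}.

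A \emph{fractional schedule} of speed $\sigma$ consists of rates $x_p(t)\ge0$ with $\sum_p x_p(t)\le\sigma$. We write $x_p[a,b]=\int_a^b x_p(t)\,dt$. An instance is \emph{$\sigma$-feasible} if some such schedule has $x_{p_j}[a_j,d_j]\ge\ell_j$ for every $j$. This can be tested by a linear program. Any schedule that meets all deadlines with speed $\sigma$, or with $\sigma$ channels, shows that the instance is $\sigma$-feasible. Our upper bounds need only this weaker assumption.

\section{Meeting All Deadlines with Speed 4}\label{sec:upper}

In this section we show that speed $4\sigma$ suffices for every $\sigma$-feasible instance. Dividing all sizes by $\sigma$, we may assume $\sigma=1$.

\subsection{The Algorithm}

A set $X$ of requests is \emph{tight at $D$} at time $t$ if
\[
X(D)>0\quad\text{and}\quad X(D)\ge2(D-t).
\]
It is \emph{tight} if this holds for some $D$, and \emph{loose} otherwise.

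The algorithm is called \nb{} (Nested Batching). It keeps a set $N$ of requests and a stack of \emph{levels}, both initially empty. Each level has a set $Q$ of requests and a \emph{batch} $B$. Requests in $N$ or in one of the sets $Q$ are \emph{waiting}. There is at most one waiting request for each page. A request that moves to a batch is \emph{dispatched}. It receives a complete transmission of its own, and it leaves the batch when that transmission ends. To \emph{push} is to put a new level with $Q=N$ and $B=\emptyset$ on top of the stack and then set $N=\emptyset$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}\textbf{Algorithm}: \nb\end{center}
\begin{enumerate}
\item When request $j$ arrives, let $i$ be the waiting request for the same page, if there is one. If $d_i\le d_j$, \emph{drop} $j$. Otherwise drop $i$ (if it exists), push if $N\cup\{j\}$ is tight, and then add $j$ to $N$.
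\item If $N$ is tight, push.
\item If $N$ is loose and the top level $(Q,B)$ has $B=\emptyset$, do the following.
\begin{itemize}
\item If $Q\cup N$ is loose, set $N\leftarrow Q\cup N$ and remove the level.
\item Otherwise choose $D$ at which $Q\cup N$ is tight, and move $Q_{\le D}$ from $Q$ to $B$. Call $D$ the \emph{horizon} of this batch.
\end{itemize}
\end{enumerate}
Arrivals are handled one at a time. Rules 2 and 3 are applied as soon as they are applicable, and take precedence over the next arrival. The server transmits the batch of the top level with speed $4$, in \edf{} order. It idles if the stack is empty.
\end{minipage}}
\end{center}

We first check that the algorithm is well defined. Feasibility gives $\ell_j\le d_j-a_j$, so $\{j\}$ is loose when $j$ arrives. Hence Rules 1 and 3 leave $N$ loose, and $N$ becomes tight only through the passage of time. Every batch created by Rule 3 is nonempty, since otherwise $N$ itself would be tight at $D$. Every push is followed at once by a dispatch. So there are finitely many events, the server is busy whenever the stack is nonempty, and every request is eventually dispatched or dropped.

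A dropped request is satisfied by the next request dispatched for its page, and that request has no later deadline. It therefore suffices to finish each dispatched request by its deadline.

Consider a level $\Lambda$ created at time $t_0$, and let $Q^0$ be its initial set $Q$. Either this set was loose at $t_0$ (Rule 1), or $t_0$ is the first moment at which it became tight (Rule 2). In both cases
\begin{equation}\label{eq:push}
Q^0(D)\le2(D-t_0)\qquad\text{whenever }Q^0(D)>0 .
\end{equation}
We will also use three facts that hold while $\Lambda$ is on the stack. Its set $Q$ only loses requests. All requests in $N$ or in higher levels arrived at or after $t_0$. The server works only for $\Lambda$ and for higher levels.

\subsection{Analysis}

Fix a speed-$1$ fractional schedule $x$ that meets all deadlines. For a request $j$ that is waiting at time $t$, define its \emph{credit} to be
\[
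c_t(j)=\min\{\ell_j,\ x_{p_j}[a_j,t]\}.
\]
This is the part of $j$ that the offline schedule has already delivered. Once $j$ is dispatched, its credit stays at the value it had at that moment. Let $c_t(X)=\sum_{j\in X}c_t(j)$.

\begin{lemma}\label{lem:credit}
\begin{enumerate}
\item[(a)] Let $t_0\le t$. If every request in $X$ arrived at or after $t_0$, and at time $t$ is waiting or has been dispatched, then $c_t(X)\le t-t_0$.
\item[(b)] Let $D\ge t$. If every request in $X$ is waiting at time $t$ and has deadline at most $D$, then $c_t(X)\ge\ell(X)-(D-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the waiting periods of two requests for the same page do not overlap. So the credits count disjoint parts of the work that $x$ does during $[t_0,t]$. For (b), each $j\in X$ satisfies $\ell_j-c_t(j)\le x_{p_j}[t,D]$, and the pages $p_j$ are distinct.
\end{proof}

The next lemma is the core of the analysis. Tightness shows that $Q\cup N$ has a large credit. The lemma shows that enough of this credit belongs to the part that is actually dispatched.

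\begin{lemma}\label{lem:batch}
Suppose that a batch $B$ with horizon $D$ is dispatched at time $t$ from a level with set $Q$. Let $X=(Q\cup N)_{\le D}$, taken just before the dispatch. Then every deadline in $B$ is greater than $t$, and
\[
c_t(X)\ge D-t,\qquad c_t(B)\ge\ell(B)/2 .
\]
\end{lemma}

\begin{proof}
We use induction on the order of dispatches. Let $\Lambda$ be the level, created at time $t_0$ with initial set $Q^0$. Let $F$ be the total size of its earlier batches. Let $R$ be the total size of the batches dispatched from higher levels since $\Lambda$ was created. All these batches are finished, and the server was busy throughout $[t_0,t]$. Hence
\[
F+R=4(t-t_0).
\]
By induction, the batches of the higher levels have credit at least $R/2$. Applying Lemma~\ref{lem:credit}(a) to them together with $N$ gives $R/2+c_t(N)\le t-t_0$. Therefore
\begin{equation}\label{eq:N}
2c_t(N)\le2(t-t_0)-R=F-2(t-t_0).
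\end{equation}

Take any $D'$ with $Q(D')>0$. Some request with deadline at most $D'$ was left out of all earlier batches of $\Lambda$, so their horizons are less than $D'$. By \eqref{eq:push}, we have $F+Q(D')\le Q^0(D')\le2(D'-t_0)$. Together with \eqref{eq:N} this gives
\begin{equation}\label{eq:key}
Q(D')+2c_t(N)\le2(D'-t).
\end{equation}
Taking $D'=d_j$ for $j\in B$ shows that $d_j>t$. In particular $D>t$.

Since $\ell(X)\ge2(D-t)$, Lemma~\ref{lem:credit}(b) gives $c_t(X)\ge D-t$. Finally $X\subseteq B\cup N$ and $\ell(B)=Q(D)$. So \eqref{eq:key} with $D'=D$ yields
\[
c_t(B)+c_t(N)\ \ge\ c_t(X)\ \ge\ D-t\ \ge\ \ell(B)/2+c_t(N). \qedhere
\]
\end{proof}

We can now show that a level never loses more than half of the server to the levels above it.

\begin{lemma}\label{lem:meets}
\nb{} finishes every dispatched request by its deadline.
\end{lemma}

\begin{proof}
Suppose not. Let $j$ be a late dispatched request with the smallest deadline, and put $y=d_j$. Let $\Lambda$ be the level that dispatched $j$, created at time $t_0$ with initial set $Q^0$. By Lemma~\ref{lem:batch}, request $j$ was dispatched before $y$. So $\Lambda$ is on the stack throughout $[t_0,y]$, and the server does $4(y-t_0)$ work in this interval.

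The earlier batches of $\Lambda$ have horizons less than $y$, and the batch of $j$ is sent in \edf{} order. Hence all work for $\Lambda$ during $[t_0,y]$ is on requests of $Q^0_{\le y}$. Since $j$ is unfinished, this work is strictly less than $Q^0(y)\le2(y-t_0)$.

Let $R(t)$ be the work done for levels above $\Lambda$ during $[t_0,t]$. We obtain a contradiction by showing that $R(y)\le2(y-t_0)$.

If no level above $\Lambda$ has an unfinished batch at time $y$, then $R(y)$ is a sum of sizes of complete batches. By Lemma~\ref{lem:batch} it is at most twice their credit, and Lemma~\ref{lem:credit}(a) gives the bound.

Otherwise, let $\Lambda'$ be the lowest level above $\Lambda$ with an unfinished batch at time $y$. Let this batch have dispatch time $t$ and horizon $D$. Then $D\ge y$, since otherwise the batch would contain a late request with deadline less than $y$. The levels strictly between $\Lambda$ and $\Lambda'$ have not been on top since that dispatch, so their batches were already empty then. Thus every batch previously dispatched above $\Lambda$ was finished by time $t$. By Lemma~\ref{lem:batch}, those batches have credit at least $R(t)/2$. By the same lemma, the set $X$ belonging to the dispatch at time $t$ has credit at least $D-t$. All these requests are distinct and arrived at or after $t_0$, so Lemma~\ref{lem:credit}(a) gives
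\[
R(t)/2+(D-t)\le t-t_0 .
\]
It follows that
\[
R(y)\le R(t)+4(y-t)\le2(y-t_0)-2(D-y)\le2(y-t_0). \qedhere
\]
\end{proof}

We are ready to finish the proof of Theorem~\ref{thm:upper}.

\begin{proof}
Lemma~\ref{lem:meets} proves the statement for arbitrary sizes. Now consider an $m$-feasible instance with unit-sized pages. After scaling, each page has size $1/m$ and takes time $1/(4m)$ to send. Arrivals occur at integer times. Rule 2 applies at times of the form $D-N(D)/2$ with $D$ an integer, and these are multiples of $1/(2m)$. By induction, all events occur at multiples of $1/(4m)$, so no transmission is interrupted.

No request arrives inside a slot. The algorithm can therefore compute the at most $4m$ transmissions of a slot when the slot begins, and send them on $4m$ channels. Since deadlines are integers, they are still met.
\end{proof}

\begin{remark}
The server never needs to keep two partial transmissions of one page. If a new transmission starts while an older one is suspended, it belongs to a higher level. It finishes first and satisfies the older requests too, so the server can idle in place of resuming the older one. Theorem~\ref{thm:upper} thus also holds in the model with restarts used in \cite{ChekuriIM09}.
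\end{remark}

\begin{remark}
If the optimal number $m$ of channels is unknown, $16m$ channels suffice. When a request arrives, find the least $i\ge0$ such that the instance so far is $2^i$-feasible. Give the request to a copy of \nb{} that has $4\cdot2^i$ channels. The input of that copy is $2^i$-feasible, and every $i$ that is used has $2^i<2m$.
\end{remark}

\section{Lower Bounds on the Speed}\label{sec:lower}

In this section all pages have unit size and all requests have deadline $T$. Such an instance is feasible on $m$ channels if, for each integer $a\in\{0,\dots,T\}$, at most $m(T-a)$ distinct pages are requested at times $a$ or later. Indeed, it is enough to send each page once after its last request, in the order of these last requests.

\subsection{Deterministic Non-preemptive Algorithms}

Fix $m\ge1$ and $s<4$. Suppose that a deterministic non-preemptive algorithm with speed $sm$, or with $sm$ channels, meets all deadlines on every instance feasible with $m$ channels. Let $T$ be a large integer.

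The adversary requests $mT$ pages at time $0$. Let $n(a)$ be the number of distinct pages it has requested so far at times $a$ or later. At each time $t=1,\dots,T-1$ it goes through the pages whose transmission started during $[t-1,t)$. It requests each of them again, unless this would make $n(a)>m(T-a)$ for some integer $a\le t$. The resulting instance is feasible.

Call $a$ \emph{full} when $n(a)=m(T-a)$. Time $0$ is full from the start, and a full time stays full. Let $a(t)$ be the largest integer $a\le t$ that is full after the requests of time $t$.

\begin{lemma}\label{lem:pending}
Suppose that the last request for a page up to time $t$ arrived at time $u\ge a(t)$. Then no transmission of this page starts during $[u,t)$.
\end{lemma}

\begin{proof}
Suppose that one starts during $[t'-1,t')$, where $u<t'\le t$. The page was not requested at time $t'$. So some full time $a\le t'$ did not yet count this page, which means that $a>u$. Then $a(t)\ge a>u$, a contradiction.
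\end{proof}

We now prove part (i) of Theorem~\ref{thm:lower}.

\begin{proof}
Associate with each request the first transmission of its page that starts at or after its arrival. A transmission starts between any two requests for the same page, so different requests get different transmissions. All of them finish by time $T$.

Let $t_0=T-1$, and let $t_{i+1}=a(t_i)-1$ as long as $a(t_i)>0$. Put $z_i=T-a(t_i)$ and $z_{-1}=0$. Then $z_i\ge T-t_i=z_{i-1}+1$. The intervals $[a(t_i),t_i]$ are disjoint, and exactly $mz_i$ distinct pages are requested in the $i$th one.

Count the transmissions that start at or after $t_i$. Lemma~\ref{lem:pending} supplies $mz_i$ of them. The requests in $[a(t_k),t_k]$ supply at least $mz_k$ more for each $k<i$. The algorithm can complete at most $sm(T-t_i)$ such transmissions by time $T$. Hence
\begin{equation}\label{eq:bid}
Z_i:=z_0+\dots+z_i\le s(z_{i-1}+1).
\end{equation}
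In particular $z_i<8^{i+1}$. The sequence ends only when $z_i=T$, so its length tends to infinity with $T$.

Choose $s'$ with $s<s'<4$. Since $z_{i-1}\ge i$, there is an $i_0\ge2$, depending only on $s$ and $s'$, such that \eqref{eq:bid} gives $Z_i\le s'(Z_{i-1}-Z_{i-2})$ for all $i\ge i_0$. For these $i$, the ratios $r_i=Z_i/Z_{i-1}$ satisfy
\[
1<r_i\le s'\Bigl(1-\frac1{r_{i-1}}\Bigr)\le\frac{s'}4\,r_{i-1},
\]
and $r_{i_0}<4$. This can hold for only a bounded number of steps, which is a contradiction for large $T$.
\end{proof}

\subsection{Preemptive and Randomized Algorithms}

Part (ii) uses a random instance. Fix integers $M>k\ge1$, and let
\[
q=\frac k{k+1},\qquad \tau_i=Tq^i,\qquad n_i=\frac{\tau_i}{(k+1)q^k}\qquad(0\le i\le M).
\]
Choose $T$ so that all times and set sizes below are integers. \emph{Epoch} $i$ begins at time $T-\tau_i$ and lasts until the next epoch begins. Epoch $M$ lasts until $T$.

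At the start of epoch $i$, a \emph{cohort} of $n_i$ distinct pages is requested. The cohort is secretly split, uniformly at random, into parts $1,\dots,k$ and a \emph{final} part. Part $r$ contains a fraction $q^{r-1}(1-q)$ of the cohort, and it joins cohort $i+r$ if $i+r\le M$. The final part contains the remaining fraction $q^k$ and is never requested again. Part $r$ has size $n_{i+r}/k$. So each cohort $i\ge k$ is exactly filled by the parts that join it, and we fill up the earlier cohorts with new pages.

\begin{lemma}
The instance is always feasible on one channel.
\end{lemma}

\begin{proof}
For $h\le k$, a fraction $h/k$ of cohort $i+h$ comes from cohorts $i,\dots,i+h-1$. For $h>k$ all of it does. So the number of distinct pages requested from epoch $i$ onwards is at most
\[
n_i\sum_{h=0}^{k-1}q^h\Bigl(1-\frac hk\Bigr)
=n_i\sum_{h=0}^{k-1}\bigl((h+1)q^h-hq^{h-1}\bigr)=n_ikq^{k-1}=\tau_i. \qedhere
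\]
\end{proof}

We now prove part (ii) of Theorem~\ref{thm:lower}.

\begin{proof}
Suppose that the algorithm has speed $s$ and always meets all deadlines. Consider a page of cohort $i\le M-k$. Let $y_r$ be the amount of this page sent in epoch $i+r$ if the page belongs to none of the cohorts $i+1,\dots,i+r$, and let $y_r=0$ otherwise. If the page is in the final part, then $\sum_{r\ge0}y_r\ge1$.

Condition on the history through epoch $i+r$, including the algorithm's random choices, and suppose that the page has not been requested again. By symmetry, it is in the final part with probability $q^{k-r}$ if $r\le k$. If $r>k$, this probability is $1\le q^{k-r}$. Hence $q^k\le\sum_r q^{k-r}\,\mathbb E[y_r]$, that is,
\[
\sum_r\frac{\mathbb E[y_r]}{\tau_{i+r}}\ge\frac1{\tau_i}.
\]
Sum this over all pages of all cohorts $i\le M-k$. No work is counted twice. The work in epoch $h$ is at most $s\tau_h/(k+1)$ for $h<M$, and at most $s\tau_M$ for $h=M$. Therefore
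\[
s\Bigl(\frac M{k+1}+1\Bigr)\ge\frac{M-k+1}{(k+1)q^k}.
\]
Letting $M\to\infty$ gives $s\ge(1+1/k)^k$. Letting $k\to\infty$ gives $s\ge e$.
\end{proof}

\section{Minimizing Maximum Delay Factor and Weighted Response Time}\label{sec:delay}

In this section we prove Theorem~\ref{thm:delay}. Each request has a real slack $S_j>0$. Let $\alpha^*$ be the optimal value of $\max_j(f_j-a_j)/S_j$ with speed $1$. For the upper bound it suffices to guarantee $f_j-a_j\le(1+\delta)\alpha^*S_j$ for all $j$. This covers delay factor, and it covers weighted response time by setting $S_j=1/w_j$.

\subsection{The Upper Bound}\label{sec:delay-upper}

Number the requests in order of arrival. Let $\beta_j$ be the least integer power $\beta$ of $1+\delta$ such that the requests $i\le j$, with deadlines $a_i+\beta S_i$, form a $1$-feasible instance. These numbers can be computed online. They are nondecreasing and at most $(1+\delta)\alpha^*$.

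Give request $j$ the deadline $d_j=a_j+\beta_jS_j$. Call $[a_j,d_j]$ its \emph{window} and $\lfloor\log_2\beta_j\rfloor$ its \emph{phase}. No single speed-$1$ schedule need meet these deadlines, since they were computed from different prefixes of the input. The next lemma combines the schedules for the prefixes.

\begin{lemma}\label{lem:phase}
The requests of any one phase, with deadlines $d_j$, form a $\sigma$-feasible instance for some $\sigma=O(\log\log(1/\delta))$ that depends only on $\delta$.
\end{lemma}

\begin{proof}
We begin with the standard one-third trick. For $\theta\in\{0,1/3\}$, consider the grid of intervals $2^k\bigl([0,1)+i+(-1)^k\theta\bigr)$ with $k,i\in\mathbb Z$. In either grid, the two halves of a grid interval are again grid intervals. For a window of length $L_j$, choose $k$ with $3L_j<2^k\le6L_j$. At this scale, endpoints from different grids are more than $L_j$ apart. So the window lies in an interval $I_j$ of length $2^k$ from one of the grids. We treat the two grids separately and add the speeds. Fix one grid and its requests.

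For a grid interval $I$, let $\mu(I)=\ln(\beta_{\max}/\beta_{\min})$, where the maximum and minimum are over the requests with $I_j\subseteq I$. Put $\mu(I)=0$ if there are none. Either $\mu(I)=0$ or $\mu(I)\ge\ln(1+\delta)\ge\delta/2$. The $\beta_j$ are monotone and lie within a factor of $2$ of each other. Hence the values of $\mu$ on disjoint intervals sum to less than $1$.

\emph{Grouping the requests.} Mark the maximal intervals among the $I_j$. Whenever $I$ is marked and $\mu(I)>0$, let $c(I)$ be the largest power of two that is at most $\mu(I)|I|$, and mark all grid subintervals of $I$ of length $c(I)$. This process ends, because $c(I)\le|I|/2$ and all sufficiently short intervals have $\mu=0$. Assign each request $j$ to the smallest marked interval containing $I_j$.

For a marked interval $I$, there is a speed-$1$ fractional schedule $x^I$ that serves every request with $I_j\subseteq I$ by time $a_j+\beta_{\max}S_j$. If $\mu(I)=0$, then $x^I$ restricted to $I$ meets the deadlines of these requests. The marked intervals with $\mu=0$ are disjoint, so speed $1$ handles all of them.

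Now let $\mu(I)>0$ and $c=c(I)$. A request assigned to $I$ has $|I_j|\ge2c$, and hence $L_j\ge c/3$. The schedule $x^I$ misses its deadline by at most
\[
(e^{\mu(I)}-1)L_j\le2\mu(I)|I|\le4c .
\]
Divide $I$ into \emph{cells}, which are grid intervals of length $c/8$. For a cell $K$, let $K^+$ be $K$ extended by $5c$ on both sides. Create a \emph{task} for $K$: during $K$, send as much of each page as $x^I$ sends during $K^+$. This task has size at most $81|K|$. The window of a request $j$ assigned to $I$ contains at least one cell, and the extensions of the cells inside the window cover $[a_j,d_j+4c]$. So completing the tasks meets the deadline of $j$.

\emph{Bounding the load.} Tasks are divisible, and any two cells are nested or disjoint. We can therefore schedule the tasks in order of increasing cell length with speed $\sigma'$, provided that for every grid interval $J$, the tasks whose cells lie in $J$ have total size at most $\sigma'|J|$. Fix $J$.

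A marked interval $I\supsetneq J$ contributes at most $81|J|$, and it contributes only if $c(I)\le8|J|$. Such intervals are nested. All but the largest have length $2|J|$, $4|J|$ or $8|J|$, so there are at most four.

A marked interval $I\subseteq J$ with $\mu(I)>0$ contributes at most $81|I|$. Let $\rho=|I|/|J|$. Call $I$ \emph{heavy} if $\mu(I)>\sqrt\rho$, and \emph{light} otherwise. For a fixed $\rho$ there are at most $1/\sqrt\rho$ heavy intervals, of total length at most $\sqrt\rho\,|J|$. Summing over $\rho=1,1/2,1/4,\dots$, the heavy intervals have total length less than $4|J|$.

A light interval has $\rho\ge\delta^2/4$, and every marked interval strictly inside it has length at most $\mu(I)|I|\le\rho^{3/2}|J|$. Along a nested chain of light intervals, $\log_2(1/\rho)$ is therefore at least $1$ from the second interval on, grows by a factor of at least $3/2$ at each step, and never exceeds $2\log_2(2/\delta)$. So each point lies in $O(\log\log(1/\delta))$ light intervals. Their total length is $O(\log\log(1/\delta))\,|J|$, which completes the proof.
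\end{proof}

The algorithm runs one copy of \nb{} for each phase that occurs, with speed $4(\sigma+2)$. Each request goes to the copy of its phase. When the first request $j$ of phase $k$ arrives, at time $t$, the algorithm stops all copies of phases at most $k-2$. Each unsatisfied request $i$ of those copies is \emph{reissued} to copy $k$, with arrival time $t$ and deadline $a_i+\beta_jS_i$. Here $a_i$ is the original arrival time. At most two copies run at once, so the total speed is $8(\sigma+2)$.

\begin{lemma}\label{lem:copies}
The input of every copy is $(\sigma+2)$-feasible.
\end{lemma}

\begin{proof}
We use induction on the phase $k$. By Lemma~\ref{lem:phase}, it suffices to show that the requests reissued at time $t$ are $2$-feasible. Let $i$ be such a request. Its previous deadline was $a_i+\beta'S_i$ for some $\beta'<2^{k-1}\le\beta_j/2$. By induction and Section~\ref{sec:upper}, its previous copy has missed no deadline. Hence $t\le a_i+\beta_jS_i/2$.

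Consequently, if the new deadline of $i$ is at most $t+h$, then $[a_i,a_i+\beta_jS_i]\subseteq[t-h,t+h]$. By the definition of $\beta_j$, the distinct pages of all such requests have total size at most $2h$. So sending each page once, in \edf{} order from time $t$ with speed $2$, meets all the new deadlines.
\end{proof}

Thus no copy misses a deadline while it runs. Every deadline given to a request $i$ is at most $a_i+(1+\delta)\alpha^*S_i$. This proves the first part of Theorem~\ref{thm:delay}.

\subsection{The Lower Bound}

The adversary lets the optimum creep upwards. Each request must be served separately when it falls due, but a little later the optimum is large enough to merge it with its successors.

Fix $s\ge1$, and let
\[
K=\lfloor24s\rfloor+1,\qquad T=2^{3\cdot2^K},\qquad L_i=16T\cdot2^{-3\cdot2^i}\quad(1\le i\le K).
\]
Then $L_1=T/4$, $L_K=16$ and $L_{i+1}=L_i^2/(16T)\le L_i/64$. There are $T/16$ unit-sized pages $p=0,1,\dots,T/16-1$. Page $p$ has $K$ consecutive windows of lengths $L_1,\dots,L_K$, the first of which starts at time $16p$. Its last window ends at a time $E_p\le3T/2$.

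Let $\alpha(t)=1+t/T$. At the start of each window $[a,b]$, the page is requested with slack $(b-a)/\alpha(b)$. A request that finishes at time $b$ thus has delay factor $\alpha(b)$. Note that $\alpha(b)\le5/2$.

Serving every request within its window would take $KT/16>3sT/2$ units of work by time $3T/2$. So a deterministic algorithm with speed $s$ fails to do so. Let $t\ge T/4$ be the earliest end of a window whose request is still unsatisfied at that time. The adversary withholds all requests that would arrive at or after $t$. On the remaining instance, the algorithm's delay factor is greater than $\alpha(t)$.

\begin{lemma}\label{lem:opt}
The remaining instance has a speed-$1$ schedule with delay factor at most $\alpha(t)-8/T$.
\end{lemma}

\begin{proof}
Call a request with window $[a,b]$ of length $L_i$ \emph{old} if $b<t-L_i$, and \emph{recent} otherwise. A recent request has $b\in[t-L_i,t+L_i)$. The window ends for a fixed $i$ are $16$ apart, so there are at most $L_i/8$ recent requests for each $i$.

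Give each recent request its own transmission in $[a,a+L_i/2]$. Also send each page $p$ in the slot $[E_p-1,E_p]$. An interval of integer length $h$ contains the allowed ranges of at most $\sum_{i:L_i\le2h}L_i/8\le h/2$ transmissions of the first kind, and at most $\lceil h/16\rceil$ of the second kind. For $h=1$ there are none of the first kind. So the total is always at most $h$, and \edf{} schedules all these transmissions.

For a recent request, the response time divided by the slack is at most
\[
\alpha(b)/2\le(\alpha(t)+1/4)/2\le\alpha(t)-8/T .
\]
An old request is satisfied by time $E_p\le b+2L_{i+1}$, where $L_{K+1}=0$. For it the same quotient is at most
\[
\alpha(b)\Bigl(1+\frac{L_i}{8T}\Bigr)\le\alpha(b)+\frac{L_i}{2T}\le\alpha(t)-\frac{L_i}{2T}\le\alpha(t)-\frac8T .
\]
Finally, $\alpha(t)-8/T\ge1$ because $t\ge T/4$.
\end{proof}

The competitive ratio is therefore at least $\alpha(t)/(\alpha(t)-8/T)\ge1+1/T\ge1+2^{-2^{24s+3}}$. The same instance with weights $w_j=1/S_j$ gives this bound for weighted response time. This completes the proof of Theorem~\ref{thm:delay}.

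\section{Conclusion}

We showed that speed $4$ lets an online broadcast scheduler meet every deadline of a feasible instance, and that this is optimal for deterministic non-preemptive scheduling of unit-sized pages. When the optimal delay factor is not known in advance, speed $\Theta(\log\log(1/\delta))$ is necessary and sufficient to come within a factor $1+\delta$ of it.

Three questions remain open here. With preemption or randomization, the speed needed to meet all deadlines lies between $e$ and $4$, and we do not know its value. When the optimal number of channels is unknown, the best deterministic ratio lies between $4$ and $16$. Finally, for speeds between $1$ and $4$, what is the smallest delay factor that can be guaranteed on feasible instances?

\end{document}
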